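# Rank varieties of all hook simple modules, and the smallest modules with these varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We determine the rank variety of every exterior power of the natural simple module of $\mathfrak S_{kp}$ on every elementary abelian $p$-subgroup. On the subgroup generated by $k$ disjoint $p$-cycles, the $r$-th power has the Lim–Wang hypersurface $V(p_k)$ as its variety exactly when $r\equiv-1\pmod p$. We also show that the smallest module with this variety has dimension $p^2(p-1)(k-1)$ when $p\ge5$ and $k$ is large, and dimension $21$ when $p=k=3$.

## 1. Introduction

Throughout, $\mathbb F$ is algebraically closed of odd characteristic $p$, and $n=kp$. Let $M=\mathbb F^n$ be the permutation module of $\mathfrak S_n$. Let $\varepsilon:M\to\mathbb F$ be the coordinate sum and $v$ the sum of the basis vectors. Put
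$$D=\ker\varepsilon/\mathbb Fv=D^{(n-1,1)},\qquad D(r)=\Lambda^rD\quad(0\le r\le n-2).$$
The $D(r)$ are simple, and they are the composition factors of the hook Specht modules (see [P] and [LW, §2.2]).

Let $E$ be an elementary abelian $p$-group, $J=\operatorname{Rad}\mathbb FE$, and $\mathbb A_E=J/J^2\cong\mathbb F\otimes_{\mathbb F_p}E$. For $X\in J\setminus J^2$, the algebra $\mathbb FE$ is free over $\mathbb F[X]\cong\mathbb F[z]/(z^p)$. Whether a finite-dimensional $\mathbb FE$-module $N$ is free over $\mathbb F[X]$ depends only on the class of $X$ in $\mathbb A_E$. The *rank variety* $V_E(N)$ consists of $0$ and the classes at which $N$ is not free. It is closed, and its dimension is the complexity of $N$. These facts are due to Carlson [C1].

Let $E_k\le\mathfrak S_n$ be generated by disjoint $p$-cycles $g_1,\dots,g_k$. Identify $\mathbb A_{E_k}$ with $\mathbb F^k$ through $X_\alpha=\sum\alpha_i(g_i-1)$. Put
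$$p_k=\sum_{i=1}^k(x_1\cdots\widehat{x_i}\cdots x_k)^{p-1}.$$

### Previous results

Lim and Wang [LW] proved that $V_{E_k}(D(p-1))=V(p_k)$ when $k\not\equiv1\pmod p$. Wang [W] extended this to all $k\ge2$ and found the generic Jordan types of $D(r)$ on $E_k$ for $r\le p-1$. These are the strongest results I know of. They treat only $r<p$ and the subgroup $E_k$. Lim and Wang conjectured that $D(r)$ has an "interesting" variety whenever $r\equiv-1\pmod p$.

Their motivation was Benson's problem [B, Appendix B, Problem 16] of finding the least dimension $\mu(V)$ of an $\mathbb FE_k$-module with rank variety $V$. Carlson's degree bound [C3], together with [LW, W], gives
$$p(p-1)(k-1)\le\mu(V(p_k))\le\binom{kp-2}{p-1}.$$
For $p=k=3$ these bounds are $12$ and $21$, and [LW] leaves open whether $21$ is optimal.

### New results

The first theorem proves the conjecture of Lim and Wang in a precise form.

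**Theorem A.** *Let $k\ge2$ and $0\le r\le kp-2$. Write $r=jp+c$ with $0\le c<p$.*

1. *If $c=p-1$, then $V_{E_k}(D(r))=V(p_k)$ and $D(r)$ has complexity $k-1$.*
2. *If $c<p-1$, then $V_{E_k}(D(r))=\mathbb F^k$ and $D(r)$ has complexity $k$. Its generic Jordan type on $E_k$ has exactly $\binom{k-1}{j}$ non-free blocks. They have size $c+1$ if $c$ is even, and size $p-1-c$ if $c$ is odd.*

The second theorem treats all elementary abelian subgroups. For an elementary abelian group $H$, each homomorphism $\chi:H\to\mathbb F_p$ is a linear form on $\mathbb A_H$. Put $\Delta_H=\prod_{\chi\ne0}\chi$.

Let $E\le\mathfrak S_n$ be elementary abelian and let $0\ne\alpha\in\mathbb A_E$. We use the following notation.

- $H$ is the smallest subgroup of $E$ with $\alpha\in\mathbb A_H$.
- $O_1,\dots,O_m$ are the orbits of $H$ on $\{1,\dots,n\}$, of sizes $q=q_1\le\dots\le q_m$. For a set of indices $I$, put $q_I=\sum_{i\in I}q_i$.
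- $H_i$ is the image of $H$ in $\operatorname{Sym}(O_i)$, and $\alpha^{(i)}\in\mathbb A_{H_i}$ is the image of $\alpha$.

Minimality of $H$ gives $\Delta_{H_i}(\alpha^{(i)})\ne0$, so we can define
$$\sigma(\alpha)=\sum_{i:\ q_i=q}\frac1{\Delta_{H_i}(\alpha^{(i)})}.$$

**Theorem B.** *Let $0\le r\le n-2$, and write $r=\rho+c$ with $q\mid\rho$ and $0\le c<q$.*

1. *If $c<q-1$, then $\alpha\in V_E(D(r))$ if and only if $\rho=q_I$ for some $I\subseteq\{2,\dots,m\}$.*
2. *If $c=q-1$, then $\alpha\in V_E(D(r))$ if and only if $\sigma(\alpha)=0$ and $\rho=q_I$ for some $I\subseteq\{3,\dots,m\}$.*

By the Avrunin–Scott stratification [AS], this determines the whole support variety of each $D(r)$ over $\mathfrak S_n$.

The third theorem concerns Benson's problem.

**Theorem C.** *Let $k\ge3$ and $d=(p-1)(k-1)$.*

1. *We have $pd+p^2\le\mu(V(p_k))\le p^2d$.*
2. *If $\binom{k+p-2}{p-1}\ge p^3d^2$, then $\mu(V(p_k))=p^2d$. This condition holds for all but finitely many pairs $(p,k)$ with $p\ge5$ and $k\ge7$.*
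3. *If $p=k=3$, then $\mu(V(p_3))=21$.*

For the pairs not covered by (2) or (3), we obtain bounds but not the exact value.

To prove Theorems A and B, we assemble all the $D(r)$ into one complex that is a tensor product over the orbits. We then replace each factor by a $2\times2$ matrix factorization. Matrix factorizations are due to Eisenbud [E], and Lemma 2.2 is a form of the variable exclusion of Khovanov and Rozansky [KR]. Theorem C is proved in Sections 6 and 7.

## 2. Factorizations

Let $A=\mathbb F[z]/(z^p)$. Write $N\simeq N'$ if two $A$-modules become isomorphic after adding free modules, possibly of infinite rank. For finite-dimensional modules this means that they have the same non-free Jordan blocks. The syzygy $\Omega$ replaces a block of size $i$ by one of size $p-i$, so $\Omega^2N\simeq N$.

A *factorization* is a $\mathbb Z/2$-graded $\mathbb F[z]$-module $P=P^0\oplus P^1$ on which $z$ is injective, together with an odd endomorphism $d$ satisfying $d^2=z^p$. Put $\operatorname{cok}P=P^0/dP^1$, which is an $A$-module. Since $d$ is injective, $\operatorname{cok}$ preserves short exact sequences.

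A graded module with an odd endomorphism $d$ is *contractible* if $dh+hd=1$ for some odd endomorphism $h$. A surjective morphism with contractible kernel will be called a *reduction*.

**Lemma 2.1.** *A contractible factorization has free cokernel. A reduction $P\to P'$ of factorizations gives $\operatorname{cok}P\simeq\operatorname{cok}P'$. Reversing parity replaces the cokernel by its syzygy, up to free summands.*

*Proof.* The module $P^0/z^pP^0$ is free because $z$ is injective. If $h$ is a contraction, then $x\mapsto hdx$ induces a section of $P^0/z^pP^0\to\operatorname{cok}P$. This proves the first claim. The second follows because free $A$-modules are injective. The third follows from the exact sequence
$$0\to P^1/dP^0\xrightarrow{\,d\,}P^0/z^pP^0\to P^0/dP^1\to0.\qquad\square$$

Let $P$ be any $\mathbb Z/2$-graded module with an odd endomorphism $d_P$. Let $a,b$ be even endomorphisms commuting with each other and with $d_P$. Define $P\{a,b\}=P\oplus\theta P$, with $\theta$ odd, and
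$$d(x+\theta y)=d_Px+ay+\theta(bx-d_Py).$$
Then $d^2=d_P^2+ab$.

If $P$ is the base ring and $d_P=0$, we write $K(a,b)$ for $P\{a,b\}$. Tensor products follow the usual sign rule. Thus $P\{a,b\}=K(a,b)\otimes P$ when $a,b$ are scalars.

**Lemma 2.2.** *If $a$ is injective on $P$, then the map $P\{a,b\}\to P/aP$ given by $x+\theta y\mapsto x+aP$ is a reduction.*

*Proof.* The kernel is $aP\oplus\theta P$. It is contracted by $h(ax+\theta y)=\theta x$. $\square$

We call this reduction *excluding $a$*.

For a bounded complex $B$ of finite-dimensional $\mathbb F[X]/(X^p)$-modules, put
$$\Phi(B)=B[[z]]\{z-X,(z-X)^{p-1}\}.$$
This is a factorization, since $(z-X)^p=z^p$.

**Lemma 2.3.** *Suppose $N\subseteq B^j$ is a submodule of cycles and $B/N$ is exact. Then $\operatorname{cok}\Phi(B)\simeq\Omega^jN$, where $z$ acts on $N$ as $X$.*

*Proof.* A bounded exact complex has a finite filtration whose factors are two-term complexes $Z\xrightarrow{\cong}Z$. The exact functor $\Phi$ sends these to contractible factorizations. Hence $\operatorname{cok}\Phi(B/N)$ is free, and we may replace $B$ by $N$. For even $j$ the cokernel is $N[[z]]/(z-X)=N$. For odd $j$, reverse parity. $\square$

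## 3. One orbit

Let $O$ be a finite set of size divisible by $p$. On the exterior algebra $\Lambda(\mathbb FO)$, let $\partial$ be contraction with the coordinate sum. Let $\delta$ be left multiplication by the sum of the basis vectors. Both are exact differentials that commute with $\operatorname{Sym}(O)$, and $\partial\delta+\delta\partial=|O|=0$. So for indeterminates $s,t$,
$$(s\partial+t\delta)^2=0.$$

Give $\Lambda^j$ parity $j$ and *weight* $j$. Give $s,t,z$ even parity and weights $1,-1,0$ respectively. Put $w=st$.

Let $Q$ be the subring of $\mathbb F[[z,s,t]]$ spanned by the series that are homogeneous for the weight. Its weight-zero part is $Q_0=\mathbb F[[z,w]]$. For $j>0$, its parts of weights $j$ and $-j$ are $s^jQ_0$ and $t^jQ_0$. All differentials, reductions and contractions below preserve weight.

Now let $H$ be elementary abelian of order $q>1$, acting regularly on $O$. Let $X\in J=\operatorname{Rad}\mathbb FH$ satisfy $\Delta_H(X)\ne0$, where $\Delta_H$ is evaluated on the class of $X$. Equip $\Lambda(\mathbb FO)\otimes Q$ with $s\partial+t\delta$, and put
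$$P=(\Lambda(\mathbb FO)\otimes Q)\{z-X,(z-X)^{p-1}\}.$$

**Proposition 3.1.** *There is a $Q$-linear reduction*
$$P\longrightarrow K(a,a')\otimes_QK(s^qb,t^qb'),$$
*where the odd generators of the two factors have weights $0$ and $q$. Here $a,a',b,b'\in Q_0$, and $b,b'$ are units. The element $a$ is a unit times $z-f(w)$, where*
$$f(w)=\frac{\kappa_q}{\Delta_H(X)}\,w^{q/p}+\text{higher terms}$$
*and $\kappa_q\ne0$ depends only on $q$.*

*Proof.* Let $\mathbf1$ and $\omega$ span the trivial modules $\Lambda^0$ and $\Lambda^q$.

**Step 1: reduction to rank four.** For $0<j<q$, no $j$-subset of $O$ is $H$-stable. The monomial module $\Lambda^j$ is therefore a sum of modules $\mathbb F[H/H']$ with $H'<H$. Since $\Delta_H(X)\ne0$, the class of $X$ in each $\mathbb A_{H/H'}$ is nonzero. Hence $\Lambda'=\bigoplus_{0<j<q}\Lambda^j$ is free over $\mathbb F[X]$.

Modulo $(z,s,t)$, the differential is
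$$\bar d(x+\theta y)=-Xy+\theta X^{p-1}x.$$
It is exact on $\Lambda'\oplus\theta\Lambda'$. Choose homogeneous elements $u_i$ of this space such that the $u_i$ and $\bar du_i$ form a basis of it.

The elements $u_i$, $du_i$, together with $\mathbf1,\theta\mathbf1,\omega,\theta\omega$, form a $Q$-basis of $P$. Indeed, the determinant of the change of basis lies in $Q_0$ and has nonzero constant term.

The span of the $u_i$ and $du_i$ is $d$-stable. It is contracted by $du_i\mapsto u_i\mapsto0$. Let $P'$ be the quotient of $P$ by this span. Then $P'$ has odd basis $(\theta\mathbf1,\omega)$ and even basis $(\mathbf1,\theta\omega)$.

**Step 2: the shape of $P'$.** By weights, the differential from the odd part to the even part has matrix
$$\phi=\begin{pmatrix}a&s^qb\\-t^qb'&a'\end{pmatrix},\qquad a,a',b,b'\in Q_0.$$
Setting $s=t=0$ shows that $a\equiv z$ and $a'\equiv z^{p-1}\pmod w$.

Since $d^2=z^p$, the determinant of $\phi$ divides $z^{2p}$ in the factorial ring $Q_0$. It is also congruent to $z^p$ modulo $w$. So it is $z^p$ times a unit congruent to $1$ modulo $w$. Rescale the second odd basis vector by the inverse of this unit, which changes nothing modulo $s$ or modulo $t$. We obtain
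$$aa'+w^qbb'=z^p.\tag{1}$$
The other half of the differential is now the adjugate of $\phi$. Thus $P'=K(a,a')\otimes K(s^qb,t^qb')$.

By Weierstrass preparation, $a$ is a unit times $z-f(w)$ for some $f\in w\mathbb F[[w]]$. Let $b_0,b_0'$ be the constant terms of $b,b'$. Substituting $z=f$ in (1) gives
$$f^p=b_0b_0'\,w^q+\text{higher terms}.\tag{2}$$

**Step 3: the constant terms.** By exactness of $\partial$, we can successively choose $y_j\in\Lambda^j$, for $1\le j\le q$, such that
$$\partial y_1=\mathbf1,\qquad
\partial y_{j+1}=\begin{cases}X^{p-1}y_j&j\text{ odd},\\Xy_j&j\text{ even}.\end{cases}$$
Write $y_q=\beta\omega$ with $\beta\in\mathbb F$, and put
$$Y=\sum_{j\text{ odd}}s^{q-j}y_j+\theta\sum_{j\text{ even}}s^{q-j}y_j.$$
Modulo $(z,t)$, the sum $dY$ telescopes to $s^q\mathbf1$.

The image of $Y$ in $P'/(z,t)P'$ is odd, has weight $q$, and is congruent to $\beta\omega$ modulo $s$. It therefore equals $\beta\omega+\lambda s^q\theta\mathbf1$ for a scalar $\lambda$. Its differential is $\beta b_0s^q\mathbf1$. Hence $\beta b_0=1$.

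Similarly, choose $y_j'\in\Lambda^{q-j}$ with $\delta y_1'=\omega$, satisfying the same recursion with $\delta$ in place of $\partial$. Write $y_q'=\beta'\mathbf1$, and form $Y'$ with $t$ in place of $s$. Modulo $(z,s)$ we have $dY'=t^q\omega$, and the image of $Y'$ in $P'$ is $\beta'\mathbf1+\lambda't^q\theta\omega$. This gives $\beta'b_0'=1$.

Thus $b,b'$ are units, and $\beta,\beta'$ do not depend on the choices of the $y_j,y_j'$.

**Step 4: dependence on $X$.** Make the choices in Step 3 using fixed linear sections of $\partial$ and $\delta$ on their images. Then $\beta\beta'$ is a homogeneous polynomial function of $X\in J$, of degree $p(q-1)$.

By Step 3, it is nonzero wherever $\Delta_H\ne0$. By the Nullstellensatz, it is a nonzero constant times a product of linear forms $\chi\in\operatorname{Hom}(H,\mathbb F_p)$.

Identify $O$ with $H$. An automorphism $\gamma$ of $H$ acts on $\Lambda(\mathbb FO)$ and commutes with $\partial$ and $\delta$. It fixes $\mathbf1$ and multiplies $\omega$ by a sign. Applying $\gamma$ to the two recursions shows that replacing $X$ by $\gamma(X)$ multiplies both $\beta$ and $\beta'$ by that sign. So $\beta\beta'$ is invariant under $\operatorname{Aut}H$.

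This group is transitive on the nonzero $\chi$. Hence all their hyperplanes occur with the same multiplicity. Comparing degrees gives $\beta\beta'=(\Delta_H/\kappa_q)^p$ for a nonzero constant $\kappa_q$. The formula for $f$ now follows from (2). $\square$

## 4. Several orbits

Partition $\{1,\dots,n\}$ into sets $O_1,\dots,O_m$ of $p$-power sizes $1<q=q_1\le\dots\le q_m$. Let $H_i\le\operatorname{Sym}(O_i)$ be regular and elementary abelian. Choose $X^{(i)}\in\operatorname{Rad}\mathbb FH_i$ with $\Delta_{H_i}(X^{(i)})\ne0$, and put $X=\sum_iX^{(i)}$.

Let $f_i$ be the series given by Proposition 3.1 for $X^{(i)}$. Then
$$f:=\sum_if_i=\kappa_q\,\sigma\,w^{q/p}+\text{higher terms},\qquad
\sigma=\sum_{i:\ q_i=q}\Delta_{H_i}(X^{(i)})^{-1}.\tag{3}$$
For $0\le\ell\le q$, let $U_\ell$ be the $A$-module $\mathbb F[w]/(w^\ell)$ on which $z$ acts as $f$.

Put $q_{m+1}=n$, so that $q_2$ is defined even when $m=1$. Set
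$$\ell(j)=\#\{(i,i'):\ i+i'=j,\ \ 0\le i<q_2,\ \ 0\le i'<q_1\}.$$

**Theorem 4.1.** *Let $z$ act on $D(r)$ as $X$. Then*
$$D(r)\simeq\bigoplus_{I\subseteq\{3,\dots,m\}}\Omega^{\,r-q_I}\,U_{\ell(r-q_I)}.$$

*Proof.* Enlarge $Q$ by using variables $z_1,\dots,z_m$ in place of $z$, and put $z=\sum z_i$. Let $P_i$ be the object of Section 3 for $(O_i,X^{(i)},z_i)$, with scalars extended to this ring. Form
$$\mathcal P=P_1\otimes_Q\cdots\otimes_QP_m\otimes_QK(s^n,0),$$
where the odd generator of the last factor has weight $n$. Its differential has square $\sum z_i^p=z^p$. We compute the cokernel of its weight $r+1$ part $\mathcal P_{r+1}$ in two ways.

We will repeatedly use the fact that a power series variable plus a nilpotent operator on the coefficients is injective. This justifies the exclusions involving the $z_i$. It also shows that $z$ remains injective at every stage.

**First computation.** We have $\Lambda M=\bigotimes_i\Lambda(\mathbb FO_i)$, compatibly with $\partial$ and $\delta$. The element $X^{(i)}$ acts on the $i$-th factor only.

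Exclude $s^n$, and then exclude $z_m-X^{(m)},\dots,z_2-X^{(2)}$. In the quotient, $z=z_1+\sum_{i\ge2}X^{(i)}$. We may therefore use $z$ as the remaining power series variable, and $z_1-X^{(1)}=z-X$.

The weight $r+1$ part of the result is $\Phi(B)$, where
$$B=(C/s^nC)_{r+1},\qquad C=(\Lambda M\otimes\mathbb F[s,t],\ s\partial+t\delta).$$
This $B$ is finite-dimensional. Grade it by $r+1$ plus the total degree in $s,t$. It is then a bounded complex, and this grading induces its parity.

Choose $u\in M$ with $\varepsilon(u)=1$, and a vector space complement $W$ to $\mathbb Fv$ in $\ker\varepsilon$. The decomposition $M=\mathbb Fu\oplus\mathbb Fv\oplus W$ identifies $C$ with $K(s,0)\otimes K(0,t)\otimes\Lambda W$. Its homology is therefore $v\wedge\Lambda W$, which lies in positive weights.

Since $r+1-n<0$, the complex $s^nC$ is exact in weight $r+1$. Hence the equivariant injection
$$D(r)\to B^{r+1},\qquad\bar y\mapsto v\wedge y,$$
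is a quasi-isomorphism. Lemmas 2.1 and 2.3 give
$$\operatorname{cok}\mathcal P_{r+1}\simeq\Omega^{r+1}D(r).\tag{4}$$

**Second computation.** Tensoring a $Q$-linear reduction with the other factors, which are free over $Q$, gives a reduction. So Proposition 3.1 lets us replace each $P_i$ by
$$K(a_i,a_i')\otimes K(s^{q_i}b_i,t^{q_i}b_i').$$
Regard $K(s^n,0)$ as a further factor of the second kind, with $b_{m+1}=1$ and $b_{m+1}'=0$.

Interchanging the two basis vectors identifies $K(s^{q_1}b_1,t^{q_1}b_1')$ with $K(t^{q_1}b_1',s^{q_1}b_1)$, with parity reversed and weights raised by $q_1$. Exclude $t^{q_1}b_1'$ and then $s^{q_2}b_2$. The base ring becomes
$$T[[z_1,\dots,z_m]],\qquad T=\mathbb F[s,t]/(s^{q_2},t^{q_1}).$$
For $3\le i\le m+1$ we have $q_i\ge q_2\ge q_1$. So the factor $K(s^{q_i}b_i,t^{q_i}b_i')$ becomes $K(0,0)$.

Next exclude $a_m,\dots,a_2$. This sets $z_i=f_i$ for $i\ge2$. The base ring becomes $T[[z]]$, and $a_1$ becomes a unit times $z-f$.

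What remains is a direct sum of copies of $K(a_1,a_1')$, indexed by the subsets $I\subseteq\{3,\dots,m+1\}$. The copy indexed by $I$ has parity shifted by $1+|I|$ and weight shifted by $q_1+q_I$. The cokernel of $K(a_1,a_1')$ is $T$, with $z$ acting as $f$.

The part of $T$ of weight $r+1-q_1-q_I$ has as a basis the monomials $s^it^{q_1-1-i'}$ with
$$i+i'=r-q_I,\qquad0\le i<q_2,\qquad0\le i'<q_1.$$
It is cyclic over $\mathbb F[w]$, so it is $U_{\ell(r-q_I)}$. It vanishes if $m+1\in I$. Therefore
$$\operatorname{cok}\mathcal P_{r+1}\simeq\bigoplus_{I\subseteq\{3,\dots,m\}}\Omega^{1+|I|}U_{\ell(r-q_I)}.$$
Compare this with (4), using $|I|\equiv q_I\pmod2$. $\square$

## 5. Proofs of Theorems B and A

**Proof of Theorem B.** Suppose first that $q=1$. The number of fixed points of $H$ is then a positive multiple of $p$. So $q_2=1$ and $\sigma(\alpha)=0$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $M$, and choose two fixed points $x,y$. The classes of $\mathbf e_i-\mathbf e_x$, for $i\ne x,y$, form a basis of $D$ that is permuted by $H$. Hence $D(r)$ is a sum of modules $\mathbb F[H/H']$, one for each orbit of $r$-subsets of $\{1,\dots,n\}\setminus\{x,y\}$, where $H'$ is the stabilizer.

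By minimality of $H$, such a summand is non-free at $\alpha$ exactly when $H'=H$. A summand with $H'=H$ exists exactly when $r=q_I$ for some $I\subseteq\{3,\dots,m\}$. This is the assertion for $q=1$.

Now let $q>1$, and embed $H$ in $\prod H_i\le\mathfrak S_n$. The image of $\alpha$ is $(\alpha^{(1)},\dots,\alpha^{(m)})$. It is represented by an element $X=\sum X^{(i)}$ as in Section 4. Freeness depends only on this class, so Theorem 4.1 applies.

Let $\nu$ be the order of vanishing of $f$, possibly infinite. By (3), we have $\nu\ge q/p$, with equality exactly when $\sigma(\alpha)\ne0$.

For $1\le\ell\le q$, the module $U_\ell$ has $\min(\nu,\ell)$ Jordan blocks. It is therefore free exactly when $\ell=p\nu$. This happens exactly when $\ell=q$ and $\sigma(\alpha)\ne0$.

From the definition of $\ell(j)$:

- $0<\ell(j)<q$ exactly when $0\le j\le q-2$ or $q_2\le j\le q_2+q-2$;
- $\ell(j)=q$ exactly when $q-1\le j\le q_2-1$.

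If $\sigma(\alpha)=0$, then $m\ge2$ and $q_2=q$. So $U_{\ell(j)}$ is non-free precisely in the following two cases:

- $j=c'$ or $j=q_2+c'$, for some $0\le c'\le q-2$;
- $j=q-1$ and $\sigma(\alpha)=0$.

Take $j=r-q_I$ and note that $q$ divides every $q_i$. This gives the theorem. When $m=1$, the alternative $j\ge q_2=n$ does not occur. $\square$

**Proof of Theorem A.** Suppose first that all coordinates of $\alpha\in\mathbb F^k$ are nonzero. Then $H$ has $k$ orbits of size $p$, and
$$\sigma(\alpha)=-\sum_i\alpha_i^{1-p}=-\frac{p_k(\alpha)}{(\alpha_1\cdots\alpha_k)^{p-1}}.$$

*The case $c<p-1$.* Here $j\le k-1$, so Theorem B puts every such $\alpha$ in the variety. The variety is closed, so it is $\mathbb F^k$.

If also $p_k(\alpha)\ne0$, each nonzero $U_\ell$ is a single Jordan block. Theorem 4.1, applied to $X_\alpha$, gives $\binom{k-2}{j}$ copies of $\Omega^cU_{c+1}$ and $\binom{k-2}{j-1}$ copies of $\Omega^{c+1}U_{p-1-c}\simeq\Omega^cU_{c+1}$. This is the stated generic Jordan type.

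*The case $c=p-1$.* Here $j\le k-2$. Apply Theorem B to $\alpha\ne0$.

- If no coordinate vanishes, then $\alpha$ is in the variety exactly when $p_k(\alpha)=0$.
- If exactly one coordinate vanishes, then $p_k(\alpha)\ne0$. The list $q_3,\dots,q_m$ consists of $p-2$ ones and $k-1$ copies of $p$. No subsum is congruent to $-1$ modulo $p$, so $\alpha$ is not in the variety.
- If at least two coordinates vanish, then $p_k(\alpha)=0$. The list contains at least $2p-2$ ones, and its other entries equal $p$. Every integer from $0$ to $n-2$ is a subsum, so $\alpha$ is in the variety.

Finally, the complexity of a module is the maximum of its complexities on elementary abelian subgroups [AE]. Since $p$ is odd, every such subgroup of $\mathfrak S_{kp}$ not conjugate to $E_k$ has rank at most $k-1$. The complexity statements follow. $\square$

## 6. A module of dimension $p^2(p-1)(k-1)$

From now on $X_i=g_i-1$, and $d$ denotes a degree. The following construction is a matrix version of Carlson's modules $L_\zeta$ [C2]. For $p=k=3$ it has dimension $36$, as does Benson's example in [B, §12.7].

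**Proposition 6.1.** *Let $k\ge3$ and $d=(p-1)(k-1)$. There is an $\mathbb FE_k$-module of dimension $p^2d$ with rank variety $V(p_k)$.*

*Proof.* For $2\le i\le k$, regard $R_i=\mathbb F[X_1,X_i]/(X_1^p,X_i^p)$ as a quotient of $\mathbb FE_k$. Put
$$W_i=\{(u,u')\in R_i^2:\ X_1u+X_iu'=0\}.$$
There is an exact sequence $0\to W_i\to R_i^2\to R_i\to\mathbb F\to0$, so $\dim W_i=p^2+1$.

For $(u,u')\in W_i$, there are scalars $\xi,\eta$ such that
$$u\equiv\xi X_1^{p-1}\pmod{X_i},\qquad u'\equiv\eta X_i^{p-1}\pmod{X_1}.$$
These define module maps $\xi,\eta:W_i\to\mathbb F$.

Let $L$ be the trivial module with basis $v_{i,j}$, for $2\le i\le k$ and $1\le j\le p-1$. Put $v_0=-\sum_iv_{i,p-1}$, and set $v_{i,0}=v_0$ for all $i$. Define
$$\varphi:\bigoplus_{i,j}W_i\longrightarrow L$$
on the summand $(i,j)$ by $x\mapsto\eta(x)v_{i,j}-\xi(x)v_{i,j-1}$. It sends $(0,X_i^{p-1})$ in this summand to $v_{i,j}$, so it is surjective. Its kernel $N$ has dimension $p^2d$.

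Let $\alpha$ have at most one zero coordinate, and put $x_i=\alpha_i^p$. Each $R_i$ is free over $\mathbb F[X_\alpha]$. Hence $W_i$ restricts to one trivial block plus a free module.

The element $(\alpha_1X_\alpha^{p-1},\alpha_iX_\alpha^{p-1})\in W_i$ is killed by $X_\alpha$. On it, $(\xi,\eta)$ takes the value $(x_1,x_i)\ne0$. It therefore spans a trivial summand with free complement.

The restriction of $N$ is free exactly when $\varphi$ is a stable isomorphism over $\mathbb F[X_\alpha]$. This holds exactly when the $d$ vectors
$$x_iv_{i,j}-x_1v_{i,j-1}$$
form a basis of $L$. Let $\lambda$ be a linear form that kills these vectors.

- Suppose $x_2\cdots x_k\ne0$. The conditions on $\lambda$ are $\lambda(v_{i,j})=(x_1/x_i)^j\lambda(v_0)$. By the definition of $v_0$, a nonzero solution exists exactly when $1+\sum_{i\ge2}(x_1/x_i)^{p-1}=0$. This is equivalent to $p_k(x)=p_k(\alpha)^p=0$.
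- Suppose $x_i=0$ for some $i\ge2$. Then $\lambda(v_{i,j})=0$ for $0\le j\le p-2$. So $\lambda$ kills $v_0$, and hence every $v_{i',j}$ with $i'\ne i$. It then kills $v_{i,p-1}$ as well. Thus $\lambda=0$, and in this case $p_k(\alpha)\ne0$.

So $V_{E_k}(N)$ and $V(p_k)$ agree outside the set $Z$ of points with at least two zero coordinates. The set $Z$ has codimension two and lies in $V(p_k)$. Hence $V(p_k)\setminus Z$ is dense in $V(p_k)$. Since rank varieties are closed, $V_{E_k}(N)=V(p_k)$. $\square$

## 7. Lower bounds

Let $F\in\mathbb F[x_1,\dots,x_k]$ be any irreducible homogeneous polynomial of degree $d\ge2$. Let $N$ be a module with $V_{E_k}(N)=V(F)$. We refine Carlson's bound $\dim N\ge pd$ [C3] by restricting to a generic plane.

We use two standard results. A module with rank variety $\{0\}$ is free (Dade's lemma [D]). The projectivized rank variety of an indecomposable module is connected [C2].

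Let $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_k)$ be indeterminates. Let $K$ be an algebraic closure of $K_0=\mathbb F(a,b)$. Non-freeness at $\alpha$ is expressed by the vanishing of minors of $X_\alpha^{p-1}$. So the rank variety of $N_K=N\otimes K$ is again defined by $F$.

Regard $N_K$ as a module over
$$R=K[z,y]/(z^p,y^p)\cong K[C_p\times C_p],\qquad z=X_a,\quad y=X_b.$$

The polynomial $F(Ta-b)$ is irreducible in $\mathbb F[a,b,T]$, as one sees by the change of variables $b\mapsto Ta-b$. By Gauss's lemma it is irreducible in $K_0[T]$. Its derivative in $T$ is nonzero because $F$ is not a $p$-th power. So it has distinct roots $\lambda_1,\dots,\lambda_d$, which are permuted transitively by $\operatorname{Aut}(K/K_0)$.

The rank variety of $N_K$ over $R$ consists of the $d$ lines through the elements $y-\lambda_iz$. By connectedness,
$$N_K=R^{\oplus h}\oplus N_1\oplus\dots\oplus N_d,$$
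where $N_i$ has no free summand and its variety is the $i$-th line.

The group $\operatorname{Aut}(K/K_0)$ acts semilinearly on $N_K$ and commutes with $z$ and $y$. By Krull–Schmidt, all the $N_i$ have the same dimension. Since $F(a)\ne0$, each is free over $K[z]/(z^p)$, say of rank $e\ge1$. Thus
$$\dim N=pde+p^2h.\tag{5}$$

**Lemma 7.1.** *We have $(e,h)\ne(1,0)$.*

*Proof.* Suppose $(e,h)=(1,0)$. Each $N_i$ is then a single Jordan block for $z$, so $X_bN_K\subseteq zN_K$. The subspace $zN_K$ is defined over $\mathbb F(a)$, and the $b_i$ are linearly independent over that field. Hence $X_iN_K\subseteq zN_K$ for every $i$.

We can therefore write $X_i=zT_i$, where $T_i$ is a $d\times d$ matrix over $K[z]/(z^p)$. We have $z^2[T_i,T_j]=0$. Since $p\ge3$, the reductions $\bar T_i$ modulo $z$ commute.

The operator $X_\alpha^{p-1}$ has rank $d$ exactly when $\sum\alpha_i\bar T_i$ is invertible. Simultaneous triangularization now shows that $V(F)$ is a union of hyperplanes over $K$. This is impossible, because $F$ is absolutely irreducible of degree at least two. $\square$

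The next lemma shows that, unless $p\mid e$, few forms of degree $p-1$ can annihilate $N$.

**Lemma 7.2.** *Suppose $p\nmid e$. If $G$ is a form of degree $p-1$ with $G(X_1,\dots,X_k)N=0$, then $G(\nabla F(\alpha))=0$ for every $\alpha\in V(F)$.*

*Proof.* For $x\in KE_k$, take the trace of $x$ on the free $K[z]/(z^p)$-module $N_K$. Let $\tau(x)$ be its coefficient of $z^{p-1}$. The map $\tau$ is $K$-linear, and $\tau(x)\in\mathbb F(a)$ for $x\in\mathbb FE_k$. We first prove
$$\tau(X_b^{p-1})=e\sum_{i=1}^d\lambda_i^{p-1}.\tag{6}$$

On $R$, the matrix of $y$ is strictly triangular. So the free summands contribute zero.

On $N_i$, lift the matrix of $y-\lambda_iz$ to a matrix $Y$ over $K[[z]]$. Then $Y^p=z^pZ$ for a matrix $Z$ commuting with $Y$. By Hensel's lemma, $K[[z]]^e=L\oplus L'$, where $Z$ is invertible on $L$ and nilpotent modulo $z$ on $L'$. Both summands are $Y$-stable.

On $L$, the map $Y$ is injective and $Y^pL=z^pL$. Thus $L/z^pL$ is an $R$-summand of $N_i$ that is free at $y-\lambda_iz$. Its rank variety is $\{0\}$, so it is free over $R$ by Dade's lemma. Since $N_i$ has no free summand, $L=0$.

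Hence $Z$ is nilpotent modulo $z$. All eigenvalues of $Y$ in an algebraic closure of $K((z))$ therefore have $z$-adic valuation greater than $1$. It follows that
$$\operatorname{tr}\bigl((\lambda_iz+Y)^{p-1}\bigr)\equiv e\lambda_i^{p-1}z^{p-1}\pmod{z^p}.$$
This proves (6).

Each elementary symmetric function of the $\lambda_i$ lies in $F(a)^{-1}\mathbb F[a,b]$. The first is $\sum_ib_i\,\partial_iF(a)/F(a)$. By Newton's identities, the power sum in (6) equals the $(p-1)$-th power of this first function, plus an integer combination of products of at most $p-2$ elementary symmetric functions. Therefore, in $\mathbb F[a,b]$,
$$F(a)^{p-1}\tau(X_b^{p-1})\equiv e\Bigl(\sum_ib_i\,\partial_iF(a)\Bigr)^{p-1}\pmod{F(a)}.$$

The multinomial coefficients of degree $p-1$ are nonzero in $\mathbb F$. Comparing coefficients of monomials in $b$ gives, for every form $G$ of degree $p-1$,
$$F(a)^{p-1}\tau(G(X_1,\dots,X_k))\equiv e\,G(\nabla F(a))\pmod{F(a)}.$$
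If $G$ annihilates $N$, the left side is zero. The lemma follows. $\square$

**Proof of Theorem C.** For $k\ge3$, the polynomial $F=p_k$ is irreducible [LW, Lemma 2.2]. Its degree is $d=(p-1)(k-1)\ge p$. By (5) and Lemma 7.1,
$$\dim N\ge\min(2pd,\ pd+p^2)=pd+p^2.$$
Together with Proposition 6.1, this proves (1).

For $p=k=3$, this lower bound is $21$. By Theorem A it is attained by $D(2)$, which has dimension $\binom72=21$. This proves (3).

For (2), we must show that $\dim N\ge p^2d$. If $p\mid e$, this follows from (5). Suppose that $p\nmid e$.

At a point $\alpha\in V(p_k)$ with no zero coordinate,
$$\nabla p_k(\alpha)=(\alpha_1\cdots\alpha_k)^{p-1}\,(\alpha_1^{-p},\dots,\alpha_k^{-p}).$$
The vectors $(\alpha_1^{-p},\dots,\alpha_k^{-p})$ obtained in this way are exactly the points of $V(\sum x_i^{p-1})$ with no zero coordinate. The polynomial $\sum x_i^{p-1}$ is squarefree and is not divisible by any variable. By Lemma 7.2, every form of degree $p-1$ that annihilates $N$ is therefore a scalar multiple of it.

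So the forms of degree $p-1$ give a space of nilpotent operators on $N$ of dimension at least $\binom{k+p-2}{p-1}-1$. Adding the identity, we see that the image of $\mathbb FE_k$ in $\operatorname{End}_{\mathbb F}N$ has dimension at least $\binom{k+p-2}{p-1}$.

Choose $\alpha\notin V(p_k)$. This image lies in the centralizer of $X_\alpha$. Since $N$ is free over $\mathbb F[X_\alpha]$, that centralizer has dimension $(\dim N)^2/p$. Under the hypothesis of (2), we obtain
$$(\dim N)^2\ge p\binom{k+p-2}{p-1}\ge p^4d^2,$$
as required.

Finally, for fixed $p\ge5$, the ratio $\binom{k+p-2}{p-1}/(k-1)^2$ increases with $k\ge3$ and tends to infinity. At $k=7$ the hypothesis reads $\binom{p+5}{6}\ge36p^3(p-1)^2$, which holds for all large $p$. So it fails for only finitely many pairs with $p\ge5$ and $k\ge7$. $\square$
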